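\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\Op}{\mathcal{O}_{\mathfrak p}}
\newcommand{\nup}{\nu_{\mathfrak{p}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\minD}{\mathfrak{D}^{\mathrm{min}}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

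\begin{document}

\title{Counting discriminant twins over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two non-isomorphic elliptic curves over a number field $K$ are discriminant twins when their conductors agree and, at every prime, they admit minimal models with a common discriminant. Deines conjectured, and Melistas proved, that over $\Q$ there are infinitely many semistable twins that are not isogenous. We determine how many twins there are over every number field. The number of pairs with distinct $j$-invariants and height at most $X$ is asymptotic to an explicit positive multiple of $X^{2/3}\log X$, or of $X^{2/3}(\log X)^2$ if $K$ contains a primitive cube root of unity. A positive proportion of these pairs are semistable, and almost none are isogenous over $\overline{K}$. Over $\Q$ we also find the order of magnitude of the number of discriminants that occur, and we construct infinitely many sets of six pairwise non-isogenous semistable twins.
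\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E_1$ and $E_2$ be elliptic curves over a number field $K$, not isomorphic over $K$. They are \emph{discriminant ideal twins} if neither the conductor nor the minimal discriminant ideal tells them apart. They are \emph{discriminant twins} if, moreover, their minimal discriminants can be made equal at each prime (see Definition~\ref{def:twins}). This article gives an asymptotic formula for the number of discriminant twins over any number field, whether the curves are isogenous or not.

Twins first arose in the thesis of Deines \cite{DeinesThesis} on parameterizations by Shimura curves, where one wants to recognize an elliptic curve from these two invariants. For semistable curves inside one isogeny class over $\Q$, this is nearly always possible.

\begin{theorem}[Deines \cite{Deines}]\label{thm:Deines}
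Only finitely many pairs of semistable discriminant twins over $\Q$ are isogenous.
\end{theorem}

Barrios, Brucal-Hallare, Deines, Harris, and Roy \cite{BBDHR} listed all twins over $\Q$ that are linked by an isogeny of prime degree, and described the $p$-isogenous twins over number fields when $X_0(p)$ has genus $0$. Degrees $9$ and $25$ are treated in \cite{DHINRW}. Outside an isogeny class, Deines expected twins to be infinite in number even among semistable curves \cite[Conjecture~6.4.1]{DeinesThesis}, \cite[Conjecture~15]{Deines}. This was recently confirmed.

\begin{theorem}[Melistas \cite{Melistas}]\label{thm:Melistas}
There are infinitely many pairs of semistable non-isogenous discriminant twins over $\Q$.
\end{theorem}

Melistas writes down an explicit family, which by base change also gives twins over other number fields. These results leave open how often the conductor and the minimal discriminant fail to determine a curve.

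To answer this, we order twins by height. If $E_1$ and $E_2$ have $j$-invariants $j_1,j_2$ and common minimal discriminant ideal $\minD$, put
\begin{equation}\label{eq:height}
H(E_1,E_2)=\Nm\minD\prod_{v\mid\infty}\max\bigl\{|j_1|_v,\ |j_1-1728|_v,\ |j_2|_v,\ |j_2-1728|_v\bigr\},
\end{equation}
with absolute values normalized as in the product formula. Over $\Q$ this is the larger of the naive heights $\max\{|c_4|^3,c_6^2\}$ of the two minimal models. Twins with $j_1=j_2$ are twists of one another (over $\Q$ they differ only in the sign of $c_6$), and we set them aside. Let $T_K(X)$ be the number of ordered pairs of $K$-isomorphism classes $(E_1,E_2)$ that are discriminant twins with $j_1\ne j_2$ and $H(E_1,E_2)\le X$. Let $T_K^{\sst}(X)$ count the semistable pairs among them. The following is our main result; it is a special case of Theorem~\ref{thm:count}.

\begin{theorem}\label{thm:main}
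Let $K$ be a number field. Put $\rho=2$ if $K$ contains a primitive cube root of unity $\zeta_3$, and $\rho=1$ otherwise. There are explicit constants $C_K,C_K^{\sst}>0$ such that, as $X\to\infty$,
\[
T_K(X)\sim C_K\,X^{2/3}(\log X)^{\rho}\qquad\text{and}\qquad T_K^{\sst}(X)\sim C_K^{\sst}\,X^{2/3}(\log X)^{\rho}.
\]
Only $o\bigl(X^{2/3}(\log X)^\rho\bigr)$ of these pairs are isogenous over $\overline K$.
\end{theorem}

Thus the conjecture of Deines holds in a sharp quantitative form over every number field. Theorem~\ref{thm:count} also allows conditions at finitely many primes, such as prescribed Kodaira-N\'eron types or traces of Frobenius. Whenever the conditions can be met locally, a positive proportion of twins meet them.

Over $\Q$, placing about $X^{5/6}$ curves at random among about $X$ discriminants would produce about $X^{2/3}$ coincidences. The logarithm appears because discriminants are unevenly distributed modulo the primes $p\equiv1\pmod 3$. Part $(c)$ of our next result shows that the coincidences are not concentrated on a few popular discriminants.

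\begin{theorem}\label{thm:Q}
Let $\chi$ be the nontrivial Dirichlet character modulo $3$, and let $I$ be the integral of $\operatorname{artanh}\sqrt{1-|x_1^3-x_2^3|}$ over the region $|x_1|,|x_2|,|x_1^3-x_2^3|\le1$ in $\R^2$.
\begin{enumerate}
\item[$(a)$] We have
\[
C_\Q^{\sst}=\frac{26\pi I}{6^8\sqrt3}\prod_{p\ge5}\Bigl(1-\frac1p\Bigr)^2\Bigl(1-\frac{\chi(p)}p\Bigr)\Bigl(1+\frac{2+\chi(p)}p-\frac1{p^2}\Bigr).
\]
\item[$(b)$] The number of ordered pairs of discriminant ideal twins over $\Q$ with $j_1\ne j_2$ and height at most $X$ is $T_\Q(X)+O(X^{2/3})$.
\item[$(c)$] The number of integers that are the minimal discriminant of a pair counted by $T_\Q(X)$ is $\asymp X^{2/3}\log X$. The same holds for $T_\Q^{\sst}(X)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:Melistas} can also be strengthened by asking for more than two curves.

\begin{theorem}\label{thm:six}
There are infinitely many sets of six pairwise non-isogenous semistable elliptic curves over $\Q$ with the same conductor and the same minimal discriminant.
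\end{theorem}

\begin{example}\label{ex:six}
Each column below gives the invariants of a semistable elliptic curve over $\Q$ with minimal discriminant $-5696387$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{crrrrrr}\hline
c_4&-1671&-1023&-240&1312&2272&4080\\
c_6&71955&93663&99144&-110008&-146872&278856\\\hline
\end{array}
\]
Indeed, every column satisfies $c_4^3-c_6^2=-1728\cdot5696387$ and Kraus's conditions (recalled in Section~\ref{sec:Q}), and $6c_4$ is coprime to $5696387$.
\end{example}

Theorem~\ref{thm:main} is proven by counting integral points on the threefold $st=x_1^3-x_2^3$. This is a divisor problem for a binary cubic form in which the divisor is confined to the middle of its range. Complete divisor sums over binary forms were studied by Greaves \cite{Greaves}, Daniel \cite{Daniel}, and Browning \cite{Browning}, and related sums over number fields by Frei and Sofos \cite{FS}. We split the divisor between the linear and quadratic factors of the form, and apply Dirichlet's hyperbola switch to the quadratic factor, as in Hooley's work on quadratic polynomials \cite{Hooley}. Equality of conductors is a condition at every prime, which we impose by a sieve modelled on that of Ekedahl \cite{Ekedahl}. The leading constant is a product of local densities of the kind introduced by Peyre \cite{Peyre}.

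All of our results are unconditional. The norm of the conductor is at most $\Nm\minD\le H(E_1,E_2)$, so they give lower bounds of the same size when twins are ordered by conductor or by discriminant. We do not prove upper bounds for those orderings. For single curves, the asymptotic formulas of Chan and Koymans \cite{CK} by discriminant and of Jeong, Oh, and Park \cite{JOP} by conductor rest on the $abc$ conjecture and on Vojta's inequality, respectively. Nor do we count discriminant ideal twins over fields other than $\Q$.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} relates twins to the threefold and collects facts about local measures and $S$-integers. Section~\ref{sec:points} counts integral points on the threefold subject to conditions at all places. Section~\ref{sec:count} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:Q} proves Theorems~\ref{thm:Q} and~\ref{thm:six}.

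\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Sil1,Sil2} for background on elliptic curves. Over a field of characteristic $0$, every pair $(x,y)$ with $x^3\ne y^2$ is the pair of invariants $(c_4,c_6)$ of a Weierstrass model. This model has
\[
\Delta=\frac{x^3-y^2}{1728},\qquad j=\frac{x^3}{\Delta},\qquad j-1728=\frac{y^2}{\Delta}.
\]
Two pairs give isomorphic curves exactly when they have the form $(x,y)$ and $(e^4x,e^6y)$ with $e\ne0$.

Throughout, $K$ is a number field of discriminant $d_K$, and implied constants may depend on $K$. For a prime $\fp$ we write $q$ for its norm, $\nup$ for its valuation, and $\Op$ for the ring of integers of $K_\fp$. Our Haar measures give $\Op$ volume $1$, and are Lebesgue measure on $\R$ and twice Lebesgue measure on $\mathbb C$. Let $\chi$ be the character of $K(\zeta_3)/K$, which is trivial if $\zeta_3\in K$. Put
\[
\ell_K=\lim_{z\to1}(z-1)^\rho\zeta_K(z)L(z,\chi)>0,\qquad \ell_\fp=\Bigl(1-\frac1q\Bigr)\Bigl(1-\frac{\chi(\fp)}q\Bigr).
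\]

\subsection{Discriminant twins}

\begin{definition}[{\cite[Section~2.3]{BBDHR}}]\label{def:twins}
Two non-isomorphic elliptic curves over $K$ are \emph{discriminant ideal twins} if their conductors agree and their minimal discriminant ideals agree. They are \emph{discriminant twins} if, for every $\fp$, they also have $\fp$-minimal models over $\OK$ with equal discriminants.
\end{definition}

\begin{lemma}\label{lem:twins}
Discriminant ideal twins are discriminant twins if and only if they have Weierstrass models over $K$ with equal discriminants.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Suppose that both curves have a model of discriminant $\Delta$. Choose $\fp$-minimal models over $\OK$, with discriminants $e_1^{-12}\Delta$ and $e_2^{-12}\Delta$. Then $\nup(e_1)=\nup(e_2)$, so $e_1/e_2=k_1/k_2$ with $k_i\in\OK\setminus\fp$. Multiply each coefficient $a_n$ of the $i$-th model by $k_i^n$. The new models are $\fp$-minimal and defined over $\OK$, and their discriminants $(k_i/e_i)^{12}\Delta$ agree.
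\end{proof}

\subsection{Pairs of models with equal discriminants}

Let $Y\subset\mathbb A^4$ be the threefold
\[
st=x_1^3-x_2^3,
\]
and let $Y^\circ$ be the open subset where $st\ne0$. For a point $P=(x_1,x_2,s,t)$ we always write
\[
u=x_1-x_2,\qquad w=x_1^2+x_1x_2+x_2^2,\qquad y_1=\frac{t+s}2,\qquad y_2=\frac{t-s}2 .
\]
The equation of $Y$ then reads $st=uw$, and also $x_1^3-y_1^2=x_2^3-y_2^2$. We denote this last common value by $1728\Delta(P)$. If $\Delta(P)\ne0$, then $(x_1,y_1)$ and $(x_2,y_2)$ are the invariants of two elliptic curves $E_1(P)$ and $E_2(P)$. Their $j$-invariants differ exactly when $P\in Y^\circ$.

Let $\iota$ be the involution of $Y$ that exchanges $s$ and $t$, and let scalars act by
\[
z\cdot P=(z^2x_1,z^2x_2,z^3s,z^3t).
\]
For a place $v$, let $\mu_v$ be the measure $dx_1\,dx_2\,ds/|s|_v$ on $Y^\circ(K_v)$, extended by zero to $Y(K_v)$. It is invariant under $\iota$, and the action of $z$ multiplies it by $|z|_v^4$. Bounded sets have finite measure, since $\log|x_1^3-x_2^3|_v$ is locally integrable.

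Away from the origin $Y$ is smooth, and there $\mu_v$ is the Leray measure of its defining equation. Hence nonempty open sets have positive measure and proper subvarieties have measure zero. For $\fp\nmid3$, the points above a given nonzero point of $Y(\F_q)$ form a set of measure $q^{-3}$.

Let $R$ be a ring in which $6$ is invertible. We call $P\in Y(R)$ \emph{primitive} if $(x_1,x_2)$ is the unit ideal, and \emph{regular} if $(x_1,x_2)$, $(x_1,y_1)$, and $(x_2,y_2)$ are all the unit ideal.

\begin{lemma}\label{lem:local}
For $\fp\nmid6$, both $Y(\Op)$ and its subset of regular points have measure $\ell_\fp^{-1}(1+O(q^{-2}))$.
\end{lemma}

\begin{proof}
The form $x_1^3-x_2^3$ has $2+\chi(\fp)$ linear factors over $\Op$. Integrating first over $s$ gives
\[
\mu_\fp(Y(\Op))=\Bigl(1-\frac1q\Bigr)\int_{\Op^2}\bigl(1+\nup(x_1^3-x_2^3)\bigr)\,dx_1dx_2=\Bigl(1-\frac1q\Bigr)\Bigl(1+\frac{2+\chi(\fp)}q+O(q^{-2})\Bigr).
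\]
The region $x_1,x_2\in\fp$ contributes $O(q^{-2})$. The remaining points that are not regular lie above $O(q)$ nonzero points of $Y(\F_q)$, so they also contribute $O(q^{-2})$.
\end{proof}

\subsection{Counting \texorpdfstring{$S$}{S}-integers}

A finite set $S$ of places is \emph{admissible} if it contains the archimedean places and the primes above $6$, and the ring of $S$-integers $\OS$ is a principal ideal domain. Put $K_S=\prod_{v\in S}K_v$, $|z|_S=\prod_{v\in S}|z|_v$, and $\mu_S=\prod_{v\in S}\mu_v$. The ring $\OS$ is a discrete cocompact subgroup of $K_S$ of covolume $|d_K|^{1/2}$. For nonzero $c\in\OS$ we have $|c|_S=\#(\OS/c\OS)\ge1$.

\begin{lemma}\label{lem:lattice}
Let $S$ be admissible.
\begin{enumerate}
\item[$(a)$] A box $\{z\in K_S:|z-z_0|_v\le r_v\text{ for all }v\in S\}$ of size $r=\prod r_v$ contains $O_S(1+r)$ elements of $\OS$. If $z_0=0$, it contains $O_S(r)$ nonzero elements.
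\item[$(b)$] Let $G\in C_c(K_S^3)$ and $\xi_1,\xi_2,\xi_3\in K_S^\times$. Let $z_i$ run over a coset of $\xi_i\OS$, where the coset for $z_3$ may depend on $z_1$ and $z_2$. As $\max_i|\xi_i|_S\to0$ we have, uniformly in the cosets,
\[
\sum_{z_1,z_2,z_3}G(z_1,z_2,z_3)=\frac1{|\xi_1\xi_2\xi_3|_S}\Bigl(|d_K|^{-3/2}\int G+o(1)\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal D$ be a bounded fundamental domain for $\OS$. In $(a)$, the $S$-unit theorem lets us multiply the box by a unit so that all $r_v$ become comparable. The translates of $\mathcal D$ by the points in question are then disjoint and lie in a box of volume $O_S(1+r)$. If $z_0=0$, a nonzero point can exist only when $r\ge1$.

In $(b)$, we may likewise multiply $\xi_i$ by a unit so that all its components tend to $0$. The translates of $\prod_i\xi_i\mathcal D$ by the points $(z_1,z_2,z_3)$ tile $K_S^3$, and the claim follows from the uniform continuity of $G$.
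\end{proof}

Fix a set $\mathcal C$ containing one generator of each nonzero ideal of $\OS$. Let $\gamma(c)$ be the number of roots of $\theta^2+\theta+1$ in $\OS/c\OS$. This function is multiplicative, with value $1+\chi(\fp)$ at every positive power of a prime $\fp\notin S$. Therefore
\[
\sum_{c\in\mathcal C}\frac{\gamma(c)}{|c|_S^z}=\prod_{\fp\notin S}\frac{1-q^{-2z}}{(1-q^{-z})(1-\chi(\fp)q^{-z})},
\]
and Karamata's Tauberian theorem gives
\begin{equation}\label{eq:gamma}
\sum_{c\in\mathcal C,\ |c|_S\le T}\frac{\gamma(c)}{|c|_S}\sim\frac{\ell_S}{\rho!}(\log T)^\rho,\qquad\text{where}\quad \ell_S=\ell_K\prod_{\fp\in S}\ell_\fp\prod_{\fp\notin S}(1-q^{-2}).
\end{equation}

\section{Integral points on the threefold}\label{sec:points}

Let $B\ge2$ be a real parameter tending to infinity, and put
\[
Z=B^{[K:\Q]},\qquad \cN=Z^4(\log Z)^\rho .
\]
Write $K_\infty=\prod_{v\mid\infty}K_v$ and $\mu_\infty=\prod_{v\mid\infty}\mu_v$. The aim of this section is the following theorem.

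\begin{theorem}\label{thm:density}
Let $\Omega_\infty\subset Y(K_\infty)$ be bounded, and let $\Omega_\fp\subset Y(\Op)$ for each prime $\fp$. Suppose that all of these sets have boundary of measure zero. Suppose also that, for all but finitely many $\fp$, the set $\Omega_\fp$ contains every regular point with $\Delta\ne0$. Then the number of $P\in Y^\circ(K)$ with $B^{-1}\cdot P\in\Omega_\infty$ and $P\in\Omega_\fp$ for all $\fp$ is
\[
\Bigl(\frac{(\rho+1)\ell_K}{|d_K|^{3/2}}\,\mu_\infty(\Omega_\infty)\prod_\fp\ell_\fp\mu_\fp(\Omega_\fp)+o(1)\Bigr)\cN .
\]
\end{theorem}

The product converges absolutely by Lemma~\ref{lem:local}. For the lemmas below, fix an admissible set $S$. By an \emph{$S$-integral point} we mean a point of $Y(\OS)$ with $st\ne0$. Let $\beta\in K_S^\times$ have component $B$ at the archimedean places and $1$ at the others, so that $|\beta|_S=Z$.

\subsection{A parameterization}

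A \emph{frame} is a tuple $(c,\theta,a,b,x)$ in which $c\in\mathcal C$, the class $\theta\in\OS/c\OS$ satisfies $\theta^2+\theta+1=0$, and $a,b,x\in\OS$ satisfy $ab\ne0$ and
\begin{equation}\label{eq:cong}
(\theta-1)x\equiv ab\pmod c .
\end{equation}
Since $(\theta-1)^2=-3\theta$ is a unit, \eqref{eq:cong} places $x$ in exactly one class modulo $c$. The \emph{point of the frame} is given by
\[
x_1=x+ab,\qquad x_2=x,\qquad s=ac,\qquad t=bw/c .
\]
Here $x_1\equiv\theta x_2\pmod c$, so $c\mid w$ and the point lies in $Y(\OS)$.

\begin{lemma}\label{lem:frame}
A primitive $S$-integral point $P$ is the point of exactly one frame. If $c(P)$ denotes the first entry of this frame, then $|c(P)|_S\,|c(\iota P)|_S=|w|_S$.
\end{lemma}

\begin{proof}
As $w\equiv3x_2^2\pmod u$, the elements $u$ and $w$ are coprime. So the divisor $s$ of $uw$ factors uniquely as $s=ac$ with $a\mid u$, $c\mid w$, and $c\in\mathcal C$. Primitivity makes $x_2$ invertible modulo $c$. The remaining entries must then be $b=u/a$, $x=x_2$, and $\theta=x_1/x_2$, and these do form a frame. Finally, $c(P)=\gcd(s,w)$ and $c(\iota P)=\gcd(t,w)$, and their product is $w$ up to a unit.
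\end{proof}

\subsection{An upper bound}

We first show that few points have a large common factor or lie close to $st=0$. Let $\tau(g)$ be the number of ideals of $\OS$ that divide $g$.

\begin{lemma}\label{lem:upper}
Let $\mathcal K\subset Y(K_S)$ be compact, let $g\in\mathcal C$, and let $\eps>0$. The number of $S$-integral points with $\beta^{-1}\cdot P\in\mathcal K$, $\gcd(x_1,x_2)=g$, and $|st|_S\le\eps Z^6$ is
\[
\ll_{S,\mathcal K}\min\{1,\eps^{1/3}\}\,\frac{\tau(g^3)}{|g|_S^2}\,\cN .
\]
\end{lemma}

\begin{proof}
Since $g^3\mid st$, we can write $g^3=g_1g_2$ with $g_1\in\mathcal C$, $g_1\mid s$, and $g_2\mid t$. Fix one of the $\tau(g^3)$ choices of $g_1$, and replace $P$ by the primitive point $(x_1/g,x_2/g,s/g_1,t/g_2)$. With $\xi=\beta^2/g$ and $\sigma=\beta^3/g_1$, the new point satisfies
\[
|x_1|_v,|x_2|_v\ll|\xi|_v,\qquad |s|_v\ll|\sigma|_v,\qquad |t|_v\ll|\xi^3/\sigma|_v\qquad(v\in S),
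\]
and $|st|_S\le\eps|\xi|_S^3$. Sort these points into dyadic classes
\[
|u|_v\asymp2^{-i_v}|\xi|_v,\qquad |w|_v\asymp2^{-j_v}|\xi|_v^2,\qquad |s|_v\asymp2^{-k_v}|\sigma|_v\qquad(v\in S).
\]
The integers $i_v,j_v,k_v$ are bounded below, and the bound on $t=uw/s$ gives $k_v\le i_v+j_v+O(1)$. So there are $O((1+|m|)^{3\#S})$ classes with $\sum_v(i_v+j_v)=m$. Only classes with $2^{-m}\ll\min\{1,\eps\}$ occur.

Fix a class, and let $U=2^{-\sum i_v}|\xi|_S$ and $W=2^{-\sum j_v}|\xi|_S^2$. The class determines each $|t|_v$, as well as each $|s|_v$, up to a bounded factor. By symmetry it is therefore enough to count the points with $|c(P)|_S\le|c(\iota P)|_S$. These have $|c(P)|_S\ll W^{1/2}\ll Z^2$.

Fix the entries $c$ and $\theta$ of the frame. The nonzero elements $a=s/c$ and $b=uc/s$ lie in boxes centered at $0$ whose sizes have product $O(U)$. By Lemma~\ref{lem:lattice}$(a)$ there are $O(U)$ pairs $(a,b)$. Given such a pair, $w=3x^2+3ux+u^2$ is a quadratic polynomial in $x$, and at each $v$ the element $x$ is within $O(|w|_v^{1/2})$ of one of its two roots. So $x$ lies in one of $2^{\#S}$ boxes of size $O(W^{1/2})$, and in one class modulo $c$. This leaves $O(W^{1/2}/|c|_S)$ values. By \eqref{eq:gamma}, the class contains
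\[
\ll UW^{1/2}(\log Z)^\rho\ll2^{-m/2}|\xi|_S^2(\log Z)^\rho=2^{-m/2}|g|_S^{-2}\cN
\]
points. Summing over the classes proves the lemma.
\end{proof}

\subsection{The main term}

Let $f\ge0$ be a continuous function of compact support on $Y^\circ(K_S)$. We give a point $P$ the \emph{weight} $f(\beta^{-1}\cdot P)$, taken to be $0$ if $st=0$, and we give a frame the weight of its point. On the support of $f$, each of $u,w,s,t$ is bounded and bounded away from zero at every place of $S$.

Let $G(z_1,z_2,z_3)$ be the value of $f$ at the point with $s=z_1$, $u=z_1z_2$, and $x_2=z_3$, extended by zero. Then $G\in C_c(K_S^3)$ and $\int G=\int f\,d\mu_S$. The weight of a frame is
\begin{equation}\label{eq:weight}
G\bigl(c\beta^{-3}a,\ c^{-1}\beta b,\ \beta^{-2}x\bigr).
\end{equation}
Suppose that $c$ and $\theta$ are fixed, with $|c|_S\ll Z^2$. By Lemma~\ref{lem:lattice}$(a)$, in frames of nonzero weight the numbers of choices for $a$, for $b$, and then for $x$ are
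\begin{equation}\label{eq:choices}
O_f(Z^3/|c|_S),\qquad O_f(|c|_S/Z),\qquad O_f(Z^2/|c|_S).
\end{equation}

\begin{lemma}\label{lem:window}
Suppose that $S$ contains all primes of norm at most $M$, and fix $1<\kappa_1<\kappa_2<2$. The primitive $S$-integral points with $Z^{\kappa_1}<|c(P)|_S\le Z^{\kappa_2}$ have total weight
\[
\Bigl(\frac{\kappa_2^\rho-\kappa_1^\rho}{\rho!}+O\Bigl(\frac1M\Bigr)\Bigr)\frac{\ell_S\,\cN}{|d_K|^{3/2}}\int f\,d\mu_S+o(\cN),
\]
where the constant in $O(1/M)$ depends only on $K$. The same formula holds for the regular points among them.
\end{lemma}

\begin{proof}
Put $J=|d_K|^{-3/2}\int f\,d\mu_S$ and $\delta=\frac12\min\{\kappa_1-1,2-\kappa_2\}$. Fix $c$ in the given range, and fix $\theta$. The three arguments in \eqref{eq:weight} run over cosets of groups $\xi_i\OS$, where
\[
|\xi_1|_S=|c|_S/Z^3,\qquad|\xi_2|_S=Z/|c|_S,\qquad|\xi_3|_S=|c|_S/Z^2 .
\]
All three are at most $Z^{-2\delta}$. By Lemma~\ref{lem:lattice}$(b)$, the frames that begin with $(c,\theta)$ have total weight $(J+o(1))Z^4/|c|_S$, uniformly in $c$ and $\theta$. Summing with \eqref{eq:gamma} gives the stated main term. By Lemma~\ref{lem:frame}, it remains to show that the frames whose point is not regular have total weight $O(\ell_SJ\cN/M)+o(\cN)$.

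For such a frame, some prime $\fp\notin S$ divides both members of one of the pairs $(x_1,x_2)$, $(x_1,y_1)$, $(x_2,y_2)$. For the first pair this gives $\fp\mid ab$. For the second it gives $(x_2,y_2)\equiv(-u,-s)$ and $x_2^3\equiv y_2^2$ modulo $\fp$, so $\fp$ divides $u^3+s^2=a^2(ab^3+c^2)$. In the same way, the third gives $\fp\mid a^2(ab^3-c^2)$. If $\fp\mid c$, then $x_1\equiv\theta x_2$ shows that $\fp$ divides both $x_1$ and $x_2$. Thus one of the following holds:
\begin{enumerate}
\item[(A)] $\fp\mid c$ and $\fp\mid ab$;
\item[(B)] $\fp\nmid c$, \ $\fp\mid x(x+ab)$, \ and $\fp$ divides $\Theta=ab(ab^3+c^2)(ab^3-c^2)$.
\end{enumerate}

Suppose first that $q\le Z^\delta$. Lemma~\ref{lem:lattice}$(b)$ still applies, uniformly, when $a$, $b$, and $x$ are restricted modulo $\fp$. In case (B) there are at most $4q$ classes for $(a,b)$ and then two for $x$. So the weight for a given $(c,\theta)$ is at most $8q^{-2}(J+o(1))Z^4/|c|_S$. In case (A) it is at most $2q^{-1}(J+o(1))Z^4/|c|_S$, and we gain a further factor from
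\[
\sum_{|c|_S\le Z^2,\ \fp\mid c}\frac{\gamma(c)}{|c|_S}\le\frac2q\sum_{|c|_S\le Z^2}\frac{\gamma(c)}{|c|_S}.
\]
As $\sum_{\fp\notin S}q^{-2}\ll1/M$, these primes contribute $O(\ell_SJ\cN/M)+o(\cN)$.

Now suppose that $q>Z^\delta$. Fix $(c,\theta)$, and let constants depend on $f$ and $\delta$. Only $O(1)$ such primes divide $c$. For each of them, Lemma~\ref{lem:lattice}$(a)$ leaves $O(Z^{2-\delta})$ pairs $(a,b)$ in case (A). By \eqref{eq:choices}, only $O(Z)$ pairs have $\Theta=0$, since $b$ then determines $a$ up to sign. If $\Theta\ne0$, then $|\Theta|_S\le Z^{O(1)}$, because $\Theta$ divides $u(u^6-s^4)$. So $O(1)$ primes can occur in case (B), and each leaves
\[
O\bigl(1+Z^2/(q|c|_S)\bigr)=O(Z^{2-\delta}/|c|_S)
\]
values of $x$. Together with \eqref{eq:choices}, this gives $O(Z^{4-\delta}/|c|_S)$ frames for each $(c,\theta)$, and $o(\cN)$ in all.
\end{proof}

\begin{proposition}\label{prop:smooth}
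Suppose that $S$ contains all primes of norm at most $M$. The primitive $S$-integral points have total weight
\[
\Bigl(\rho+1+O\Bigl(\frac1M\Bigr)\Bigr)\frac{\ell_S\,\cN}{|d_K|^{3/2}}\int f\,d\mu_S+o(\cN),
\]
and so do the regular ones. The constant in $O(1/M)$ depends only on $K$.
\end{proposition}

\begin{proof}
Let $P$ be primitive of nonzero weight, and let $n$ be the smaller of $|c(P)|_S$ and $|c(\iota P)|_S$. Lemma~\ref{lem:frame} shows that the product of these two numbers is $\asymp Z^4$, so $n\ll Z^2$. We also have $1\le|b|_S\asymp|c(P)|_S/Z$, and likewise for $\iota P$, so $n\gg Z$.

Fix a small $\eta>0$. Apply \eqref{eq:choices} to $f$ and to $f\circ\iota$, and sum with \eqref{eq:gamma}. This shows that the points with $n\le Z^{1+\eta}$ or $n>Z^{2-\eta}$ have total weight $O_f(\eta\cN)+o(\cN)$. For each of the other points, once $Z$ is large, exactly one of $|c(P)|_S$ and $|c(\iota P)|_S$ lies in $(Z^{1+\eta},Z^{2-\eta}]$, and a value in this interval is necessarily the smaller one.

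The involution $\iota$ preserves $\mu_S$, primitivity, and regularity. We may therefore apply Lemma~\ref{lem:window} to $f$ and to $f\circ\iota$, add the results, and let $\eta\to0$. This gives the proposition, since $2(2^\rho-1)/\rho!=\rho+1$ for $\rho\in\{1,2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Fix an admissible set $S_0$ that contains the finitely many exceptional primes. For large $M$, let $S$ be obtained from $S_0$ by adding the primes of norm at most $M$. The set $\Omega_S=\Omega_\infty\times\prod_{\fp\in S}\Omega_\fp$ is bounded, and its boundary has measure zero. Let $A(B)$ be the number of points to be counted, and put
\[
A_S=(\rho+1)\,\ell_S\,|d_K|^{-3/2}\mu_S(\Omega_S).
\]
By Lemma~\ref{lem:local}, $A_S$ tends to the constant in the theorem as $M\to\infty$.

For a lower bound, take $f\le1$ with support in the interior of $\Omega_S$ and away from $st\Delta=0$, and with $\int f\,d\mu_S$ as close to $\mu_S(\Omega_S)$ as we like. Every regular $S$-integral point of nonzero weight is counted by $A(B)$. Proposition~\ref{prop:smooth} gives
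\[
\liminf A(B)/\cN\ge A_S(1-O(1/M)).
\]

For an upper bound, divide the points into three groups. If $P$ is not primitive over $\OS$, then the greatest common divisor $g$ of $x_1$ and $x_2$ in $\mathcal O_{S_0}$ has $|g|_{S_0}>M$. Lemma~\ref{lem:upper}, applied to $S_0$ and summed over such $g$, bounds the number of these points by $O(M^{-1/2}\cN)$, with a constant independent of $M$. Applied to $S$, the same lemma shows that $O_S(\eps^{1/3}\cN)$ primitive points have $|st|_S\le\eps Z^6$. For the remaining points, $\beta^{-1}\cdot P$ lies in $\overline{\Omega_S}\cap\{|st|_S\ge\eps\}$. This is a compact subset of $Y^\circ(K_S)$, so its indicator function lies below some $f$ with $\int f\,d\mu_S\le\mu_S(\Omega_S)+\eps$. Using Proposition~\ref{prop:smooth} and letting $\eps\to0$, we obtain
\[
\limsup A(B)/\cN\le A_S(1+O(1/M))+O(M^{-1/2}).
\]
Now let $M\to\infty$.
\end{proof}

\section{General count of discriminant twins}\label{sec:count}

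For a prime $\fp$, let $\cT_\fp$ be the set of $P\in Y(K_\fp)$ with $\Delta(P)\ne0$ such that $(x_1,y_1)$ and $(x_2,y_2)$ are the invariants of minimal models, and $E_1(P)$ and $E_2(P)$ have the same conductor exponent. Let $\cT_\fp^{\sst}$ be the subset on which the curves are semistable. Both sets lie in $Y(\Op)$. They are nonempty, since we may take $E_1(P)=E_2(P)$ to be a curve with good reduction.

Tate's algorithm reads the coefficients of a model only to finite precision. Hence $\cT_\fp$ and $\cT_\fp^{\sst}$ are open and closed in $\{P\in Y(K_\fp):\Delta(P)\ne0\}$. If $\fp\nmid6$, then $\cT_\fp^{\sst}$ contains every regular point with $\Delta\ne0$, because for each $i$ either $x_i$ or $\Delta$ is then a unit.

\begin{definition}
A \emph{system of local conditions} $\Sigma$ consists of a nonempty open and closed subset $\Sigma_\fp$ of $\cT_\fp$ for each $\fp$. We require that membership in $\Sigma_\fp$ depend only on the isomorphism classes of $E_1(P)$ and $E_2(P)$, and that $\Sigma_\fp\supset\cT_\fp^{\sst}$ for all but finitely many $\fp$. Let $T_\Sigma(X)$ be the number of pairs counted by $T_K(X)$ that come from a point of $\Sigma_\fp$ for every $\fp$.
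\end{definition}

Let $h_K$, $R_K$, $r_K$, and $\omega_K$ be the class number, the regulator, the unit rank, and the number of roots of unity of $K$. For $v\mid\infty$, put
\[
\|P\|_v=\max\bigl\{|x_1|_v^{1/2},|x_2|_v^{1/2},|y_1|_v^{1/3},|y_2|_v^{1/3}\bigr\},\qquad\sigma_v=\mu_v\{P:\|P\|_v\le1\}.
\]
Theorem~\ref{thm:main} consists of the cases $\Sigma_\fp=\cT_\fp$ and $\Sigma_\fp=\cT_\fp^{\sst}$ of the next result.

\begin{theorem}\label{thm:count}
For every system of local conditions we have $T_\Sigma(X)\sim C_\Sigma X^{2/3}(\log X)^\rho$, where
\begin{equation}\label{eq:constant}
C_\Sigma=\frac{4\cdot8^{r_K}(\rho+1)\,h_KR_K\,\ell_K}{6^\rho\,\omega_K\gcd(\omega_K,12)\,|d_K|^{3/2}}\prod_{v\mid\infty}\sigma_v\prod_\fp\ell_\fp\mu_\fp(\Sigma_\fp)>0 .
\end{equation}
The proportion of these pairs that are isogenous over $\overline K$ tends to $0$.
\end{theorem}

\begin{proof}
Each $\Sigma_\fp$ is nonempty and open, with boundary inside $\{\Delta=0\}$. Together with Lemma~\ref{lem:local}, this shows that $0<C_\Sigma<\infty$.

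We begin by normalizing models at the finite places. Fix an integral ideal $\fa$ in each ideal class, and a uniformizer $\pi_\fp$ at each prime. A pair of twins has models with a common discriminant $\Delta$, and $(\Delta)$ is $\minD$ times the twelfth power of a fractional ideal. The class of this ideal depends only on $E_1$. So for exactly one of our representatives we can rescale the models to have $(\Delta)=\fa^{12}\minD$. By Lemma~\ref{lem:twins}, the points $P\in Y^\circ(K)$ that arise in this way from twins satisfying $\Sigma$ are exactly those with
\[
P\in\Omega_\fp:=\pi_\fp^{2\nup(\fa)}\cdot\Sigma_\fp\qquad\text{for all }\fp .
\]
We have $\mu_\fp(\Omega_\fp)=q^{-8\nup(\fa)}\mu_\fp(\Sigma_\fp)$, and \eqref{eq:height} becomes
\[
H(E_1(P),E_2(P))=\Nm\fa^{-12}\prod_{v\mid\infty}\|P\|_v^6 .
\]

Next we account for units. The points that give the same ordered pair of curves form one orbit of the group
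\[
\{(e_1,e_2)\in\OK^\times\times\OK^\times:e_1^{12}=e_2^{12}\},
\]
acting by $(x_i,y_i)\mapsto(e_i^4x_i,e_i^6y_i)$. This group is the product of a diagonally embedded free group of rank $r_K$ and a finite group of order $\omega_K\gcd(\omega_K,12)$. If $x_1x_2y_1y_2\ne0$, the stabilizer of $P$ is $\{\pm1\}^2$.

The free part translates the vector $L(P)=(\log\|P\|_v)_{v\mid\infty}$ by twice the logarithmic unit lattice. Let $\mathcal F$ be a fundamental parallelepiped for this action in the hyperplane of coordinate sum $0$. Let $\mathbf d=([K_v:\R])_{v\mid\infty}$, and put
\[
\Omega_\infty=\{P\in Y(K_\infty):L(P)\in\mathcal F+(-\infty,0]\,\mathbf d\}.
\]
This set is bounded. By homogeneity, $\mu_v\{\log\|P\|_v\le z\}=\sigma_ve^{4z}$. Hence the boundary of $\Omega_\infty$ has measure zero. Integrating over the slices on which the coordinate sum of $L(P)$ is constant gives
\[
\mu_\infty(\Omega_\infty)=2^{r_K}R_K\cdot4^{r_K+1}\int_{-\infty}^0e^{4z}\,dz\cdot\prod_{v\mid\infty}\sigma_v=8^{r_K}R_K\prod_{v\mid\infty}\sigma_v .
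\]

Now apply Theorem~\ref{thm:density} with $Z^6=\Nm\fa^{12}X$, so that $\cN\sim6^{-\rho}\,\Nm\fa^8X^{2/3}(\log X)^\rho$. The same theorem shows that only $o(\cN)$ of the points have $x_1x_2y_1y_2=0$. Every other pair of height at most $X$ that belongs to $\fa$ is counted exactly $\omega_K\gcd(\omega_K,12)/4$ times. The powers of $\Nm\fa$ cancel, and summing over the $h_K$ classes gives the asymptotic formula.

It remains to treat isogenies. Let $\fp$ be a prime of large prime norm $p$. Let $\mathcal M_\fp\subset\cT_\fp^{\sst}$ be the set on which $E_1(P)$ has good supersingular reduction and $E_2(P)$ has good ordinary reduction. A pair that is isogenous over $\overline K$ cannot lie in $\mathcal M_\fp$.

By Deuring's results, $\F_p$ contains at least one supersingular $j$-invariant and at most $p/12+2$ of them. So at least $p-1$ pairs $(x_1,y_1)\in\F_p^2$ are supersingular. For each, the Hasse bound gives at least $p-2\sqrt p$ pairs $(x_2,y_2)$ with the same discriminant, and at most six of these share any one $j$-invariant. For large $p$ it follows that
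\[
\mu_\fp(\mathcal M_\fp)\ge p^{-3}(p-1)\bigl(p/2-2\sqrt p-12\bigr)\ge\frac1{3p}.
\]
The sum of $1/p$ over these primes diverges, and $\mu_\fp(\Sigma_\fp)\to1$. Removing $\mathcal M_\fp$ from $\Sigma_\fp$ at finitely many of them therefore gives a system $\Sigma'$ with $C_{\Sigma'}$ as small as we like. All the pairs that are isogenous over $\overline K$ are counted by $T_{\Sigma'}(X)$, which completes the proof.
\end{proof}

\section{Explicit results over \texorpdfstring{$\Q$}{Q}}\label{sec:Q}

We will use the following criterion of Kraus \cite{Kraus}. Let $x,y\in\Z_p$, and suppose that $\Delta=(x^3-y^2)/1728$ is a nonzero element of $\Z_p$. Then $(x,y)$ is the pair of invariants of a model over $\Z_p$ if and only if
\begin{itemize}
\item $p\ge5$; or
\item $p=3$ and $\nu_3(y)\ne2$; or
\item $p=2$, and either $y\equiv-1\pmod 4$, or $16\mid x$ and $y\equiv0,8\pmod{32}$.
\end{itemize}
Such a model is minimal and semistable exactly when $x$ or $\Delta$ is a unit.

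\subsection{The semistable constant}

\begin{proof}[Proof of Theorem~\ref{thm:Q}$(a)$]
We have $\ell_\Q=\pi/(3\sqrt3)$, so the fraction in \eqref{eq:constant} equals $\pi/(9\sqrt3)$.

At the real place, $|y_1|,|y_2|\le1$ means $|s|+|t|\le2$. If $|x_1^3-x_2^3|=F$, this requires $F\le1$ and confines $|s|$ to the interval with endpoints $1\pm\sqrt{1-F}$. Allowing for both signs of $s$, we get $\sigma_\infty=4I$.

For $p\ge5$ we have $\#Y(\F_p)=p^2(p-1)+p\bigl(1+(2+\chi(p))(p-1)\bigr)$. Exactly $2p-1$ of these points have $(x_i,y_i)=(0,0)$ for some $i$. Therefore
\[
\mu_p(\cT_p^{\sst})=\Bigl(1-\frac1p\Bigr)\Bigl(1+\frac{2+\chi(p)}p-\frac1{p^2}\Bigr).
\]

For $p=2,3$, restrict $dx\,dy$ to the invariants of semistable minimal models, and let $\phi_p$ be the density of its image under $(x,y)\mapsto x^3-y^2$. Since $ds\,dt=|2|_p\,dy_1dy_2$, we have $\mu_p(\cT_p^{\sst})=|2|_p\int\phi_p^2$.

At $2$, the pairs with $y\equiv-1\pmod4$ contribute density $1/4$ on $64\Z_2$. The pairs with $16\mid x$ and $y\equiv8\pmod{32}$ contribute density $1$ on $-64+512\Z_2$. At $3$, the pairs with $x$ a unit contribute density $2/3$ on $27\Z_3$. The remaining pairs have $\nu_3(x)=1$ and $27\mid y$, and contribute density $1$ on $\pm27+243\Z_3$. Hence
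\[
\mu_2(\cT_2^{\sst})=\frac12\cdot\frac1{64}\Bigl(\frac78\cdot\frac1{16}+\frac18\cdot\frac{25}{16}\Bigr)=\frac1{2^9},\qquad
\mu_3(\cT_3^{\sst})=\frac1{27}\Bigl(\frac79\cdot\frac49+\frac29\cdot\frac{25}9\Bigr)=\frac{26}{3^6}.
\]
Multiplying these factors with $\ell_2=3/4$ and $\ell_3=2/3$ gives the stated value.
\end{proof}

\subsection{Discriminant ideal twins}

\begin{proof}[Proof of Theorem~\ref{thm:Q}$(b)$]
Ideal twins over $\Q$ that are not twins have opposite minimal discriminants. Their invariants therefore satisfy
\[
y_1^2+y_2^2=x_1^3+x_2^3,\qquad|x_1|,|x_2|\le X^{1/3}.
\]
The two sides are nonzero, since otherwise $j_1=j_2=1728$. Let $\psi$ be the nontrivial character modulo $4$, and let $h=1*\psi$. Given $(x_1,x_2)$, there are at most $4h(|x_1^3+x_2^3|)$ solutions. The terms with $x_1x_2=0$ contribute $O(X^{1/3+\eps})$.

For the others we use a bound of de la Bret\`eche and Browning \cite[Corollary~1]{BB}. Let $h$ be multiplicative with $0\le h\le\tau$. Let $F$ be a binary cubic form of nonzero discriminant with $F(1,0)F(0,1)\ne0$, having $n_p$ roots in $\mathbb P^1(\F_p)$. Then
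\[
\sum_{\substack{1\le x_1,x_2\le T\\F(x_1,x_2)\ne0}}h(|F(x_1,x_2)|)\ll_{F,\eps}T^2\prod_{3<p\le T}\Bigl(1+\frac{n_p(h(p)-1)}p\Bigr)+T^{1+\eps}.
\]
For $F=x_1^3\pm x_2^3$ we have $n_p(h(p)-1)=2\psi(p)+\chi\psi(p)$. Both characters are nontrivial, so the product is bounded. Taking $T=X^{1/3}$ gives the claim.
\end{proof}

\subsection{Distinct discriminants}

The curves with a given discriminant $\Delta$ are integral points on $y^2=x^3-1728\Delta$, and a pair of twins spans a chord of slope $s/u$. We will select a positive proportion of the chords in such a way that no two of them start at the same point with different slopes.

\begin{proof}[Proof of Theorem~\ref{thm:Q}$(c)$]
The upper bounds follow from Theorem~\ref{thm:main}, so we need only the lower bound for semistable twins.

Put $B=Z=X^{1/6}$, $\kappa_1=1.05$, and $\kappa_2=1.1$. Fix $M\ge3$ so large that the term $O(1/M)$ in Lemma~\ref{lem:window} is at most $1/40$ in absolute value. Let $S$ consist of $\infty$ and the primes up to $M$, and let $\mathcal C$ be the set of positive integers with no prime factor in $S$. Fix a nonzero $f$ with support in $\{\|P\|_\infty\le1\}\times\prod_{p\in S}\cT_p^{\sst}$.

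Let $\mathcal G$ be the set of regular $S$-integral points of nonzero weight with $B^{1.05}<c(P)\le B^{1.1}$. Its elements lie in $\Z^4$ and give distinct pairs counted by $T_\Q^{\sst}(X)$. By Lemma~\ref{lem:window},
\[
\#\mathcal G\gg B^4\log B .
\]
For $P\in\mathcal G$, consider the slope $\lambda=s/u=c/b$. It satisfies $|\lambda|\asymp B$ and $|\lambda|_p\asymp1$ for $p\in S$, and $b$ and $c$ are coprime in $\OS$. So the numerator of $\lambda$ is $O(B^{1.1})$, its denominator is $O(B^{0.1})$, and $c$ is the part of the numerator prime to $S$. In particular, $O(B^{1.2})$ slopes occur.

Call $P\in\mathcal G$ \emph{crowded} if some $P'\in\mathcal G$ has the same $(x_1,y_1)$ and a slope $\lambda'\ne\lambda$. We claim that there are $O(B^{3.9+\eps})$ crowded points. Since $\gamma(c)\ll B^\eps$, it suffices to prove the bound $O(B^{3/2+\eps})$ when $\lambda$, $\lambda'$, and the entry $\theta$ of the frame are fixed. The point $P$ is then determined by $(x_1,x_2)$, because $s=\lambda u$ and $t=w/\lambda$.

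The line of slope $\lambda'$ through $(x_1,y_1)$ meets the cubic again where
\[
x^2+(x_1-\lambda'^2)x+x_1^2+\lambda'^2x_1-2\lambda'y_1=0 .
\]
The point $P'$ provides a rational root, so the discriminant of this quadratic is a square. Substituting $2y_1=\lambda u+w/\lambda$, that discriminant is
\[
Q(x_1,x_2)=4kw-3x_1^2+4\lambda\lambda'u-6\lambda'^2x_1+\lambda'^4,\qquad k=\lambda'/\lambda .
\]
Its quadratic part $Q_2=4kw-3x_1^2$ has discriminant $48k(1-k)\ne0$.

The vector $(x_1,x_2)$ lies in the lattice $x_1\equiv\theta x_2\pmod c$, which has index $c$ in $\Z^2$. The positive definite form $w$ is divisible by $c$ on this lattice. Hence all nonzero lattice vectors have length $\gg\sqrt c$, and there is a basis $\mathbf e,\mathbf e'$ of vectors of length $\asymp\sqrt c$. The form $Q_2$ cannot vanish at all of $\mathbf e$, $\mathbf e'$, $\mathbf e+\mathbf e'$, so we may choose the basis with $Q_2(\mathbf e)\ne0$. Write $(x_1,x_2)=m\mathbf e+n\mathbf e'$. Then $m,n\ll B^2/\sqrt c\le B^{3/2}$.

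Multiplying $Q$ by a square to clear denominators, we obtain an equation in integers $z^2=Am^2+A'(n)m+A''(n)$, with $A\ne0$ and with coefficients of size $B^{O(1)}$. Equivalently,
\[
(2Am+A'(n))^2-4Az^2=R(n),\qquad R=A'^2-4AA''.
\]
As $Q_2$ is nondegenerate, $R$ has degree exactly $2$. Its at most two roots account for $O(B^{3/2})$ pairs $(m,n)$. For any other $n$ there are $O(B^\eps)$ solutions. Indeed, in $\Q(\sqrt A)$ the integer $R(n)$ has $O(B^\eps)$ ideal divisors, and each has $O(\log B)$ generators whose conjugates are of size $B^{O(1)}$. This proves the claim.

Let $n(\Delta)$ be the number of uncrowded points of $\mathcal G$ with discriminant $\Delta$. By the claim, $\sum_\Delta n(\Delta)\gg B^4\log B$. Let $m(\Delta)$ be the number of semistable curves with minimal discriminant $\Delta$ and naive height at most $X$. A line through $(x_1,y_1)$ contains at most two further points of the cubic, so $n(\Delta)\le2m(\Delta)$.

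Kraus's conditions at $2$ fix the sign of $c_6$ for a semistable curve, so these $m(\Delta)$ curves have distinct $j$-invariants. Any two of them are twins. Since $n(\Delta)>0$ implies $m(\Delta)\ge2$, we obtain
\[
\sum_\Delta n(\Delta)^2\le8\sum_\Delta m(\Delta)(m(\Delta)-1)=8\,T_\Q^{\sst}(X)\ll B^4\log B .
\]
By the Cauchy--Schwarz inequality, $n(\Delta)>0$ for $\gg B^4\log B$ values of $\Delta$.
\end{proof}

\subsection{Six twins at once}

Four points on a curve of genus one have six differences up to sign, and these fall into four collinear triples; compare the description of pointed curves of genus one in \cite{LP}. The next lemma writes down such a configuration on a curve $y^2=x^3-D$.

\begin{lemma}\label{lem:six}
Suppose that $A_i,\alpha_i\in\mathbb C$ satisfy
\begin{equation}\label{eq:six}
A_1+A_2+A_3=\alpha_1^2+\alpha_2^2+\alpha_3^2,\qquad A_1A_2+A_2A_3+A_3A_1=2\sum_{i=1}^3\alpha_i^2A_i .
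\end{equation}
For $\{i,j,k\}=\{1,2,3\}$, put
\[
\xi_i=A_i+2\alpha_j\alpha_k,\qquad\eta_i=\alpha_j(\xi_i-A_j)+\alpha_k(\xi_i-A_k).
\]
Then $D=\xi_i^3-\eta_i^2$ depends neither on $i$ nor on the signs of $\alpha_1,\alpha_2,\alpha_3$. If $(\xi_i,\eta_i)=(0,0)$ for some $i$, then at least two of $\xi_1,\xi_2,\xi_3$ vanish.
\end{lemma}

\begin{proof}
Let $\lambda=\sum\alpha_i$ and $\nu=\sum\alpha_iA_i+2\alpha_1\alpha_2\alpha_3$. Then $\eta_i=\lambda\xi_i-\nu$. Expanding shows that the two equations in \eqref{eq:six} say $\sum\xi_i=\lambda^2$ and $\sum_{i<j}\xi_i\xi_j=2\lambda\nu$. Hence
\begin{equation}\label{eq:line}
x^3-(\lambda x-\nu)^2=(x-\xi_1)(x-\xi_2)(x-\xi_3)+D
\end{equation}
for a constant $D$, and $\xi_i^3-\eta_i^2=D$ for each $i$. Changing the sign of $\alpha_i$ affects neither \eqref{eq:six} nor $(\xi_i,\eta_i)$, so it does not affect $D$. If $(\xi_i,\eta_i)=(0,0)$, then $\nu=D=0$, and $x^2$ divides both sides of \eqref{eq:line}.
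\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Take $(\alpha_1,\alpha_2,\alpha_3)=(\pm m,\pm n,6)$ and
\[
(A_1,A_2,A_3)=(-1347,\ 1792,\ m^2+n^2-409).
\]
Then \eqref{eq:six} reduces to the conic
\begin{equation}\label{eq:conic}
3067m^2-3211n^2=2566381 .
\end{equation}
Lemma~\ref{lem:six} gives six pairs $(\xi,\eta)$ of polynomials in $\Z[m,n]$ for which $\xi^3-\eta^2$ takes a common value at each point of the conic. Their first entries are
\[
-1347\pm12n,\qquad1792\pm12m,\qquad(m\pm n)^2-409 .
\]
The point $(m,n)=(40,27)$ lies on the conic. With a suitable sign for each $\eta$, it gives the six curves of Example~\ref{ex:six}.

We claim that no pair $(\xi,\eta)$ vanishes at a complex point of the conic. If one did, then by Lemma~\ref{lem:six}, after changing the signs of $m$ and $n$, two of
\[
12n-1347,\qquad12m+1792,\qquad(m+n)^2-409
\]
would vanish. The first two give $(m,n)=(-448/3,449/4)$, where the left side of \eqref{eq:conic} is not $3$-integral. In the other cases, one of $m,n$ is a nonzero rational number $r$ and the other is $-r\pm\sqrt{409}$. The square of the latter is irrational, again contradicting \eqref{eq:conic}.

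By the Nullstellensatz, there is therefore a positive integer $M$ that is divisible by $\gcd(\xi,\eta)$ for all six pairs and all integral points of the conic. We may assume that $6^7\mid M$. Since $3067\cdot3211$ is not a square, the quadratic form in \eqref{eq:conic} has an integral automorphism of infinite order, and some power of it is the identity modulo $M$. So the conic has infinitely many integral points congruent to $(40,27)$ modulo $M$.

At each such point, the common value $\Delta=(\xi^3-\eta^2)/1728$ is an integer prime to $6$ and Kraus's conditions hold, because this is so in Example~\ref{ex:six}. A prime $p\ge5$ dividing both $\xi$ and $\eta$ would divide $M$, and hence both entries of a column in that example, which is impossible. We thus obtain six semistable curves with minimal discriminant $\Delta$, and therefore with the same conductor.

The six polynomials $\xi$ are distinct on the irreducible conic, so the curves are distinct at all but finitely many of these points. Their invariants are unbounded, so we get infinitely many sets, and each curve occurs in only finitely many of them. By Theorem~\ref{thm:Deines}, all but finitely many of the sets consist of pairwise non-isogenous curves.
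\end{proof}

\end{document}
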